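\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathbb B}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Stability of the KdV equation on a star-shaped network]{Short proofs of the exponential stability of the Korteweg-de Vries equation on a star-shaped network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short and self-contained proofs of the stabilization theorems of Ammari and Cr\'epeau for the Korteweg-de Vries equation on a star-shaped network. The linear results all follow from one fact: the semigroup is a strict contraction at every positive time. The critical lengths are found by an elementary periodicity argument. The semi-global nonlinear result is obtained by a direct estimate of Fourier coefficients, without compactness, gain of regularity or any unique continuation theorem.

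\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons des d\'emonstrations courtes des th\'eor\`emes de stabilisation d'Ammari et Cr\'epeau pour l'\'equation de Korteweg-de Vries sur un r\'eseau \'etoil\'e. Les r\'esultats lin\'eaires d\'ecoulent de ce que le semi-groupe est une contraction stricte en tout temps positif. Le r\'esultat semi-global provient d'une estimation directe de coefficients de Fourier.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Structures made of several one-dimensional pieces lead to partial differential equations on networks, whose control has a large literature, see \cite{DZ}. The Korteweg-de Vries (KdV) equation enters this subject as a model for the pressure in an artery \cite{CS}. With the arterial tree in mind, Ammari and Cr\'epeau \cite{AC} posed it on a star-shaped network and proved that the energy decays exponentially. Our aim is to prove their stabilization theorems more simply.

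On a single interval, Rosier \cite{Rosier} showed that the linear equation is observable from the boundary exactly when the length is not \emph{critical}, that is, not in
$$
\mathcal N=\Big\{2\pi\sqrt{(k^2+km+m^2)/3}\;:\;k,m\in\mathbb N^*\Big\}.
$$
Decay under a localized damping was studied in \cite{PVZ}, and obtained for all bounded sets of data in \cite{Pazoto,RZ}. These papers argue by compactness and contradiction, as do \cite{AC} and the later works on networks \cite{PCP1,PCP2}. For large data, this method passes to the limit in the nonlinear equation, proves that the limit is regular, and then applies a unique continuation theorem such as that of \cite{SS}. Constructive proofs of the linear inequality on an interval are given in \cite{KX,NX}. They provide quantitative constants, at the price of much longer arguments.

\medskip

Let $\T$ be the network formed by $N\geq1$ edges $[0,\ell_j]$ glued at $x=0$, and let $L=\max_j\ell_j$. A function on $\T$ is a family $v=(v_1,\dots,v_N)$. We write $\int_\T$ for the sum of the integrals over the edges, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H=L^2(\T)$, and $v(0)$ for the common value of the $v_j(0)$ when there is one. Fix $\alpha>N/2$ and $a\in L^\infty(\T)$ with $a\geq0$. The system is
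\begin{equation}\tag{$KdV$}
\left\{\begin{array}{l}
\partial_tu_j+\partial_xu_j+\partial_x^3u_j+a_ju_j+u_j\partial_xu_j=0,\qquad t>0,\ 0<x<\ell_j,\\[2pt]
u_1(t,0)=\dots=u_N(t,0),\\[2pt]
\sum_{j}\partial_x^2u_j(t,0)=-\alpha\,u(t,0)-\frac N3\,u(t,0)^2,\\[2pt]
u_j(t,\ell_j)=\partial_xu_j(t,\ell_j)=0,\\[2pt]
u(0,\cdot)=u^0,
\end{array}\right.
\end{equation}
and $(LKdV)$ is the same system without the two quadratic terms. Solutions are real for $(KdV)$ and may be complex for $(LKdV)$. We call the edge $j$ \emph{damped} if $a_j\geq c_j>0$ on a nonempty open set $\omega_j\subset(0,\ell_j)$, and \emph{undamped} otherwise. The case $a=0$ is allowed. For both systems the dissipation law is $\frac d{dt}\|u\|^2=-Q(u)$, where
$$
Q(v)=(2\alpha-N)|v(0)|^2+\sum_{j=1}^N|v_j'(0)|^2+2\int_\T a|v|^2 .
$$

If at most one undamped edge is critical, we prove that $(LKdV)$ is observable in any time and exponentially stable (Theorem \ref{linear}), and that small solutions of $(KdV)$ decay exponentially (Theorem \ref{small}). If all edges are damped, the decay holds on every bounded set of data (Theorem \ref{semiglobal}). These statements contain all the stability results of \cite{AC}: Theorems 3.1, 3.4, 3.5, 3.6 and Section 3.2.1, in the numbering of the arXiv version.

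For $(LKdV)$ we keep the compactness-uniqueness principle of \cite{BLR,Rosier} (see \cite{DO} for an abstract form), but apply it to the semigroup $S(t)$ itself and prove only that $\|S(T)\|<1$. This covers the undamped, damped and adjoint problems at once, with no Aubin-Lions lemma, no regularity lemma for unobservable solutions and no Holmgren theorem. That $S(t)$ is compact, so that stability can be read from the eigenvalues, was shown on an interval by Chu, Coron and Shang \cite{CCS}. Rosier's lemma on critical lengths, originally proved with the Paley-Wiener theorem, is obtained here from uniqueness for an ordinary differential equation.

For large data we leave the usual method. We estimate the Fourier coefficients of $e^{\sigma x}u_j$, cut off near the ends of the edge. Each of them solves a scalar equation in time, and for suitable $\sigma$ none of these equations is neutral. This bounds $\int_0^\infty\|u\|^2dt$ directly. Complex frequencies and exponential weights were used for the unique continuation of KdV on the line in \cite{Bourgain,KPV}. Placing a weight in a spectral gap is familiar from inertial manifolds \cite{FST}, and deducing exponential decay from an integral bound is Datko's idea \cite{Datko}. We are not aware of an earlier proof of semi-global decay along these lines.

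Section \ref{wp} constructs the solutions and establishes the two energy estimates that we need. Section \ref{stab} proves the stability theorems, and Section \ref{control} deduces the linear controllability result. No result of \cite{AC} or \cite{Rosier} is used.

\section{Well-posedness and energy estimates}\label{wp}

The results of this section are known, see \cite{AC} and, for large data, \cite{PCP1}. We include proofs for completeness. Let
$$
V=\Big\{v\in\prod_jH^1(0,\ell_j)\;:\;v_j(\ell_j)=0,\ v_1(0)=\dots=v_N(0)\Big\},\qquad \|v\|_V=\|v'\|.
$$
The embeddings $V\subset H\subset V'$ are dense, the first one is compact, and
\begin{equation}\label{sob}
\|v\|_\infty^2\leq2\|v\|\,\|v'\|,\qquad\|v\|_\infty^2\leq L\|v'\|^2\qquad(v\in V).
\end{equation}
We set $\B_T=C([0,T];H)\cap L^2(0,T;V)$.

\subsection{The $(LKdV)$ system}

Define $\A v=-v'-v'''-av$ and $\A^*\varphi=\varphi'+\varphi'''-a\varphi$ on the elements of $V\cap\prod_jH^3(0,\ell_j)$ that satisfy, respectively,
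\begin{align*}
\D(\A):&\quad v_j'(\ell_j)=0\ \text{ for all }j,\qquad\textstyle\sum_jv_j''(0)=-\alpha v(0),\\
\D(\A^*):&\quad\varphi_j'(0)=0\ \text{ for all }j,\qquad\textstyle\sum_j\varphi_j''(0)=(\alpha-N)\varphi(0).
\end{align*}
Integration by parts gives $(\A v,\varphi)=(v,\A^*\varphi)$ and
\begin{align}
2\re(\A v,v)&=-Q(v),\label{m1}\\
2\re(\A v,xv)&=\|v\|^2-3\|v'\|^2-2\int_\T xa|v|^2-2\re\Big(\overline{v(0)}\sum_jv_j'(0)\Big),\label{mx}\\
2\re(\A^*\varphi,\varphi)&=-(2\alpha-N)|\varphi(0)|^2-\sum_j|\varphi_j'(\ell_j)|^2-2\int_\T a|\varphi|^2.\label{madj}
\end{align}
The equation $v-\A v=f$ is a linear differential system of total order $3N$ with $3N$ boundary conditions. By \eqref{m1} it has at most one solution, so it has exactly one. The same holds for $\A^*$. Hence $\A^*$ is the adjoint of $\A$, and by the Lumer-Phillips theorem \cite{Pazy}, $\A$ generates a contraction semigroup $S(t)$ on $H$.

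Given $u^0\in H$ and $F\in L^2(0,T;V')$, a solution of $\partial_tu=\A u+F$ is a function $u\in C([0,T];H)$ with $u(0)=u^0$ and
\begin{equation}\label{weak}
\frac d{dt}(u,\varphi)=(u,\A^*\varphi)+\langle F,\varphi\rangle\qquad\text{for all }\varphi\in\D(\A^*).
\end{equation}
When $\langle F,\varphi\rangle=(f,\varphi)+g\,\overline{\varphi(0)}$, this is the weak form of $(LKdV)$ with a source $f$ on the edges and the condition $\sum_j\partial_x^2u_j(t,0)=-\alpha u(t,0)+g$. For $F=0$ the only solution is $S(t)u^0$, as for any generator \cite{Ball}. Solutions are therefore unique.

The next estimate is Kato's smoothing effect \cite{Kato}, in the form used in \cite{Rosier}. Put $M=1+\sqrt{N/(2\alpha-N)}$ and $q(x)=M+x$.

\begin{proposition}\label{lin}
The solution of \eqref{weak} exists and satisfies
\begin{equation}\label{bound}
\|u\|_{\B_T}\leq C_T\big(\|u^0\|+\|F\|_{L^2(0,T;V')}\big),
\end{equation}
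with $C_T$ nondecreasing in $T$. The traces $\partial_xu_j(\cdot,0)$ are defined in $L^2(0,T)$ and, in integrated form,
\begin{gather}
\frac d{dt}\|u\|^2+Q(u)=2\re\langle F,u\rangle,\label{energy}\\
\frac d{dt}\int_\T q|u|^2+3\|\partial_xu\|^2+Q(u)\leq\|u\|^2+2\re\langle F,qu\rangle.\label{kato}
\end{gather}
\end{proposition}

\begin{proof}
If $u^0\in\D(\A)$ and $F\in C^1([0,T];H)$, Duhamel's formula gives a classical solution, and \eqref{energy} follows from \eqref{m1}. The last term of \eqref{mx} is at most $(M-1)Q(v)$, so adding $M$ times \eqref{m1} to \eqref{mx} gives \eqref{kato}. Since $2|\langle F,qu\rangle|\leq\|\partial_xu\|^2+C\|F\|_{V'}^2$, Gronwall's lemma yields \eqref{bound}, together with the same bound for $(\int_0^TQ(u)\,dt)^{1/2}$. The general case follows by density.
\end{proof}

\subsection{The $(KdV)$ system}

The two quadratic terms of $(KdV)$ form the functional
$$
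\langle G(v),\varphi\rangle=-\int_\T vv'\overline\varphi-\frac N3v(0)^2\overline{\varphi(0)}=\frac12\int_\T v^2\overline{\varphi'}+\frac N6v(0)^2\overline{\varphi(0)}.
$$
The last expression makes sense for $v\in C(\T)$. Let $Y_T=L^4(0,T;C(\T))$. By \eqref{sob},
\begin{equation}\label{quad}
\|u\|_{Y_T}\leq C\|u\|_{\B_T},\qquad\|G(u)-G(v)\|_{L^2(0,T;V')}\leq C\|u+v\|_{Y_T}\|u-v\|_{Y_T},
\end{equation}
with $C$ independent of $T$. A solution of $(KdV)$ is a real $u\in\B_T$ that satisfies \eqref{weak} with $F=G(u)$.

\begin{proposition}\label{nonlin}
For every real $u^0\in H$, $(KdV)$ has a unique global solution. For all $T>0$,
\begin{gather}
\|u(T)\|^2+\int_0^TQ(u)\,dt=\|u^0\|^2,\label{E}\\
\int_0^T\|\partial_xu\|^2dt\leq(M+L)\|u^0\|^2+\big(1+L\|u^0\|^2\big)\int_0^T\|u\|^2dt.\label{K}
\end{gather}
\end{proposition}

\begin{proof}
We have $\langle G(u),u\rangle=0$, so \eqref{energy} gives \eqref{E}. Next, by \eqref{sob} and \eqref{E},
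$$
2\langle G(u),qu\rangle=\frac23\int_\T u^3\leq\sqrt L\,\|\partial_xu\|\,\|u^0\|\,\|u\|\leq\|\partial_xu\|^2+L\|u^0\|^2\|u\|^2,
$$
so \eqref{kato} gives \eqref{K}.

Let $\Phi(v)$ be the solution of \eqref{weak} with $F=G(v)$. For $T\leq1$, \eqref{bound} and \eqref{quad} show that $\Phi$ is $\frac12$-Lipschitz on the ball of $Y_T$ of some fixed radius $r$. For small $T$ we have $\|\Phi(0)\|_{Y_T}\leq r/2$, so $\Phi$ has a unique fixed point in this ball. Any solution lies in the ball for a short time, which proves uniqueness. If the maximal time $T^*$ were finite, \eqref{E} and \eqref{K} would give $u\in Y_{T^*}$, hence $G(u)\in L^2(0,T^*;V')$. By Proposition \ref{lin}, $u$ would extend to $[0,T^*]$, and then beyond $T^*$.
\end{proof}

\section{Exponential stability}\label{stab}

\subsection{Observability and stability of $(LKdV)$ in the non critical and critical cases}

\begin{theorem}\label{linear}
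Assume that at most one undamped edge has its length in $\mathcal N$. Then $\|S(T)\|<1$ for every $T>0$. Consequently, for all $u^0\in H$ the solution of $(LKdV)$ satisfies
\begin{equation}\label{obs}
\|u^0\|^2\leq\frac1{1-\|S(T)\|^2}\int_0^TQ(u)\,dt,
\end{equation}
and $\|u(t)\|\leq Ce^{-\mu t}\|u^0\|$ for $t\geq0$, with $C,\mu>0$ independent of $u^0$.
\end{theorem}

The non critical case of \cite{AC} is $a=0$. The critical case is that in which all critical edges but one are damped. The set $\mathcal N$ enters through the following part of \cite[Lemma 3.5]{Rosier}.

\begin{lemma}\label{ode}
Let $\ell>0$ and $\lambda\in\mathbb C$. If $y'''+y'+\lambda y=0$ has a solution $y\neq0$ with $y(0)=y'(0)=y(\ell)=y'(\ell)=0$, then $\ell\in\mathcal N$.
\end{lemma}

\begin{proof}
Regard $y$ as a solution on $\mathbb R$. As $y\neq0$, we have $y''(0)\neq0$. Put $\kappa=y''(\ell)/y''(0)$. The solutions $y(\cdot+\ell)$ and $\kappa y$ have the same Cauchy data at $0$, so they are equal. Differentiating, we see that
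\begin{equation}\label{floquet}
z(x+\ell)=\kappa z(x)
\end{equation}
holds for $z=y,y',y''$. These three solutions have Wronskian $-y''(0)^3\neq0$ at $0$. Hence \eqref{floquet} holds for \emph{every} solution $z$.

No function $xe^{\nu x}$ satisfies \eqref{floquet}, so the roots $\nu_1,\nu_2,\nu_3$ of $\nu^3+\nu+\lambda$ are simple. Taking $z=e^{\nu_rx}$ gives $e^{\nu_r\ell}=\kappa$ for $r=1,2,3$. After reordering, $\nu_2-\nu_1=2\pi ik/\ell$ and $\nu_3-\nu_2=2\pi im/\ell$ with $k,m\in\mathbb N^*$. Since $\sum_r\nu_r=0$ and $\sum_{r<s}\nu_r\nu_s=1$,
$$
-6=\sum_{r<s}(\nu_r-\nu_s)^2=-\frac{8\pi^2}{\ell^2}(k^2+km+m^2),
$$
which means that $\ell\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
\emph{Step 1: $S(t)$ is compact for $t>0$.} Let $(f_n)$ be bounded in $H$. By \eqref{bound} and Fatou's lemma, $\liminf_n\|S(s)f_n\|_V<\infty$ for some $s\in(0,t)$. So a subsequence of $S(s)f_n$ converges in $H$, and so does its image under $S(t-s)$.

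\emph{Step 2: if $\|S(T)\|=1$, then $\A$ has an imaginary eigenvalue.} A compact operator attains its norm, so there is $f\neq0$ with $\|S(t)f\|=\|f\|$ on $[0,T]$. Put $\tau=T/2$ and
$$
W=\operatorname{span}\{S(t)f:0\leq t<\tau\}.
$$
The vectors whose norm is preserved by the contraction $S(\tau)$ form the space $\ker(I-S(\tau)^*S(\tau))$. This space contains $W$, and it has finite dimension by Step 1. Thus $W$ is spanned by finitely many $S(t_r)f$ with $t_r<\tau$. It follows that $S(h)W\subset W$ for small $h\geq0$, hence for all $h\geq0$. On $W$ the semigroup is a matrix exponential, so $S(t)y=e^{\lambda t}y$ for some $y\in W\setminus\{0\}$ and $\lambda\in\mathbb C$. Then $y\in\D(\A)$ and $\A y=\lambda y$. Finally $\re\lambda=0$, because $\|S(\tau)y\|=\|y\|$.

\emph{Step 3: there is no such eigenvalue.} By \eqref{m1} we would have $Q(y)=0$. Therefore $ay=0$ and, for all $j$,
$$
y_j'''+y_j'+\lambda y_j=0,\qquad y_j(0)=y_j'(0)=y_j(\ell_j)=y_j'(\ell_j)=0.
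$$
If the edge $j$ is damped, $y_j$ vanishes on $\omega_j$, so $y_j=0$. If $\ell_j\notin\mathcal N$, then $y_j=0$ by Lemma \ref{ode}. At most one edge remains. On it, the condition $\sum_jy_j''(0)=-\alpha y(0)=0$ makes the third Cauchy datum vanish as well. So $y=0$, a contradiction.

Hence $\|S(T)\|<1$. By \eqref{energy}, $\int_0^TQ(u)\,dt=\|u^0\|^2-\|S(T)u^0\|^2$, which gives \eqref{obs}. The decay follows from $\|S(t)\|\leq\|S(1)\|^{\lfloor t\rfloor}$.
\end{proof}

\subsection{Stability of $(KdV)$}

\subsubsection{Small solutions}

\begin{theorem}\label{small}
Under the assumption of Theorem \ref{linear}, there are $\varepsilon,C,\mu>0$ such that the solution of $(KdV)$ satisfies $\|u(t)\|\leq Ce^{-\mu t}\|u^0\|$ for all $t\geq0$ whenever $\|u^0\|\leq\varepsilon$.
\end{theorem}

\begin{proof}
We use the usual perturbation argument \cite{PVZ}. Let $\|u^0\|\leq1$. By \eqref{E} and \eqref{K}, $\|u\|_{\B_1}\leq C\|u^0\|$. The difference $u-S(\cdot)u^0$ solves \eqref{weak} with zero initial datum and $F=G(u)$. So \eqref{bound} and \eqref{quad} give
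$$
\|u(1)\|\leq\big(\|S(1)\|+C'\|u^0\|\big)\|u^0\|.
$$
Choose $\varepsilon\leq1$ with $\|S(1)\|+C'\varepsilon<1$ and iterate, using that $\|u(t)\|$ is nonincreasing.
\end{proof}

\subsubsection{Semi-global stability}

\begin{theorem}\label{semiglobal}
Assume that all edges are damped, the lengths being arbitrary. For every $R>0$ there are $C,\mu>0$ such that the solution of $(KdV)$ satisfies $\|u(t)\|\leq Ce^{-\mu t}\|u^0\|$ for all $t\geq0$ whenever $\|u^0\|\leq R$.
\end{theorem}

We first work on one edge. Write $v=u_j$ and drop the index from $\ell_j$, $a_j$ and $\omega_j$. Put $\|h\|_\sigma=\|e^{\sigma x}h\|_{L^2(0,\ell)}$, and call $\sigma\in\mathbb R$ \emph{admissible} if
$$
|\sigma|=\sqrt3\,\frac{2\pi}\ell\Big(n+\frac12\Big)\quad\text{for some integer }n\geq0.
$$
The following inequality is of Carleman type, but its weight does not depend on time and it applies directly to solutions of finite energy.

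\begin{lemma}\label{weight}
There are $C$ and $\sigma_0$, depending only on $\ell$, $\|a\|_\infty$ and $R$, with the following property. If $\|u^0\|\leq R$, $T>0$, $\theta\in C_c^\infty(0,\ell)$, and $\sigma$ is admissible with $|\sigma|\geq\sigma_0$, then
$$
\int_0^T\|\theta v\|_\sigma^2\,dt\leq C\Big(\|\theta v(0,\cdot)\|_\sigma^2+\|\theta v(T,\cdot)\|_\sigma^2+\sum_{r=1}^3\int_0^T\|\theta^{(r)}v\|_\sigma^2\,dt\Big).
$$
\end{lemma}

\begin{proof}
Let $|\sigma|\geq1$. For $k\in\mathbb Z$ put $\xi_k=2\pi k/\ell$, $\zeta_k=\sigma+i\xi_k$ and $[h]_k=\int_0^\ell he^{\zeta_kx}dx$. By Parseval and Cauchy-Schwarz,
\begin{equation}\label{parseval}
\sum_k|[h]_k|^2=\ell\,\|h\|_\sigma^2,\qquad|[bh]_k|\leq\|b\|_{L^2(0,\ell)}\|h\|_\sigma.
\end{equation}

Admissibility keeps every $\zeta_k^3$ away from the imaginary axis. Indeed, with $d_k=\big|n+\frac12-|k|\big|\geq\frac12$,
$$
\rho_k:=|\re\zeta_k^3|=|\sigma|\,\big(|\sigma|+\sqrt3|\xi_k|\big)\,\big||\sigma|-\sqrt3|\xi_k|\big|\geq\frac{2\sqrt3\,\pi}\ell\,|\sigma|\,|\zeta_k|\,d_k.
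$$
Moreover $\sum_kd_k^{-2}\leq2\pi^2$, and $|k|\leq n+\frac12+d_k\leq4(n+\frac12)d_k$ gives $|\zeta_k|\leq5|\sigma|d_k$. Hence
\begin{equation}\label{gap}
1\leq|\zeta_k|^2\leq C\rho_k,\qquad\sum_k\frac{|\zeta_k|^2}{\rho_k^2}\leq\frac C{\sigma^2}.
\end{equation}

On the edge the equation reads $\partial_tv+\partial_x^3v+\partial_x(bv)+av=0$, where $b=1+v/2$. By \eqref{E}, $\|b(t)\|_{L^2(0,\ell)}\leq\sqrt\ell+R/2$. Testing against $\theta e^{\zeta_kx}$, which \eqref{weak} allows, we find that $w_k=[\theta v]_k$ solves $w_k'=\zeta_k^3w_k+f_k$ with
$$
f_k=3\zeta_k^2[\theta'v]_k+3\zeta_k[\theta''v]_k+[\theta'''v]_k+\zeta_k[b\theta v]_k+[b\theta'v]_k-[a\theta v]_k.
$$
By the second part of \eqref{parseval},
$$
|f_k|\leq3|\zeta_k|^2\sum_{r=1}^3|[\theta^{(r)}v]_k|+C|\zeta_k|\big(\|\theta v\|_\sigma+\|\theta'v\|_\sigma\big).
$$
So \eqref{gap} and Parseval's identity give
\begin{equation}\label{force}
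\sum_k\frac{|f_k|^2}{\rho_k^2}\leq C\sum_{r=1}^3\|\theta^{(r)}v\|_\sigma^2+\frac C{\sigma^2}\|\theta v\|_\sigma^2.
\end{equation}
Now integrate $\frac12(|w_k|^2)'=(\re\zeta_k^3)|w_k|^2+\re(f_k\overline{w_k})$ over $(0,T)$ and use Young's inequality. Whatever the sign of $\re\zeta_k^3$, we obtain
$$
\int_0^T|w_k|^2dt\leq\frac{|w_k(0)|^2+|w_k(T)|^2}{\rho_k}+\int_0^T\frac{|f_k|^2}{\rho_k^2}\,dt.
$$
Sum over $k$, using \eqref{parseval}, \eqref{gap} and \eqref{force}. For large $|\sigma|$, the last term of \eqref{force} is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semiglobal}]
Let $\|u^0\|\leq R$ and $T>0$. No constant below depends on $T$ or $u^0$. On each edge fix $x_0\in\omega$, and let $\delta>0$ be so small that $2\delta<x_0<\ell-2\delta$.

Choose $\theta\in C_c^\infty(0,\ell)$ equal to $1$ on $[\delta,x_0]$, with $\theta'$ supported in $(0,\delta]\cup\omega$. By \eqref{E}, both $\|u(T)\|^2$ and $\int_0^T\!\int_\omega v^2$ are at most $C\|u^0\|^2$. So Lemma \ref{weight} with $\sigma>0$ gives
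$$
e^{4\sigma\delta}\int_0^T\!\!\int_{2\delta}^{x_0}v^2\leq C_\delta\,e^{2\sigma\delta}\int_0^T\!\!\int_0^\ell v^2+C_\delta\,e^{2\sigma\ell}\|u^0\|^2,
$$
with $C_\delta$ independent of $\sigma$. Fix an admissible $\sigma\geq\sigma_0$ such that $C_\delta e^{-2\sigma\delta}\leq\delta$. The interval $(x_0,\ell-2\delta)$ is treated in the same way, with $\sigma<0$ and a cut-off equal to $1$ on $[x_0,\ell-\delta]$. Adding the two estimates,
$$
\int_0^T\!\!\int_{2\delta}^{\ell-2\delta}v^2\leq2\delta\int_0^T\!\!\int_0^\ell v^2+K_\delta\|u^0\|^2.
$$
The rest of the edge has length $4\delta$, and $v^2\leq L\int_0^\ell|\partial_xv|^2$ there. Summing over the edges and using \eqref{K}, we find that $X=\int_0^T\|u\|^2dt$ satisfies
$$
X\leq2\delta X+4\delta L\int_0^T\|\partial_xu\|^2dt+K_\delta'\|u^0\|^2\leq\delta\big(2+4L(1+LR^2)\big)X+K_\delta''\|u^0\|^2.
$$
Fix $\delta$ so that the coefficient of $X$ on the right is at most $\frac12$, and put $K=2K_\delta''$. Since $\|u(t)\|$ is nonincreasing,
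$$
T\|u(T)\|^2\leq X\leq K\|u^0\|^2\qquad\text{for all }T>0.
$$
Thus $\|u(4K)\|\leq\frac12\|u^0\|$. The ball of radius $R$ is invariant, so iteration gives the theorem with $C=2$ and $\mu=(\log2)/(4K)$.
\end{proof}

\section{Boundary controllability}\label{control}

Let $a=0$, and control $(LKdV)$ by $g,g_1,\dots,g_N\in L^2(0,T)$ through
$$
\sum_j\partial_x^2u_j(t,0)=-\alpha u(t,0)+g(t),\qquad\partial_xu_j(t,\ell_j)=g_j(t).
$$
For $\psi^T\in H$ write $\psi(t)=S(T-t)^*\psi^T$. By \eqref{madj} and density,
\begin{equation}\label{gram}
\|\psi^T\|^2-\|S(T)^*\psi^T\|^2=\int_0^T\Big((2\alpha-N)|\psi(t,0)|^2+\sum_j|\partial_x\psi_j(t,\ell_j)|^2\Big)dt.
\end{equation}
The controlled state is defined by transposition:
$$
(u(T),\psi^T)=(S(T)u^0,\psi^T)+\int_0^T\Big(g\,\overline{\psi(t,0)}+\sum_jg_j\,\overline{\partial_x\psi_j(t,\ell_j)}\Big)dt.
$$
Since $\|S(T)^*\|=\|S(T)\|$, the linear results of \cite[Section 4]{AC} need no second uniqueness argument.

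\begin{theorem}
Let $T>0$ and assume that at most one edge has its length in $\mathcal N$. Then the right-hand side of \eqref{gram} is at least $(1-\|S(T)\|^2)\|\psi^T\|^2$, where $\|S(T)\|<1$. For all $u^0,u^T\in H$ there are controls such that $u(T)=u^T$.
\end{theorem}

\begin{proof}
The inequality follows from \eqref{gram} and Theorem \ref{linear}. As in the Hilbert Uniqueness Method \cite{Lions}, take $\varphi(t)=S(T-t)^*\varphi^T$, $g=(2\alpha-N)\varphi(\cdot,0)$ and $g_j=\partial_x\varphi_j(\cdot,\ell_j)$. Polarizing \eqref{gram} gives
$$
u(T)=S(T)u^0+\big(I-S(T)S(T)^*\big)\varphi^T,
$$
and $I-S(T)S(T)^*$ is invertible by a Neumann series.
\end{proof}

\begin{remark}
The local controllability of the nonlinear system is deduced from the linear result by a fixed point argument in \cite{AC}. We do not revisit that step.
\end{remark}

\begin{remark}
The rate in Theorem \ref{semiglobal} can be computed from $R$, $\alpha$, the lengths and the damping by following the proof. The proof of Theorem \ref{linear} gives no value for $\|S(T)\|$. For such values on an interval, see \cite{KX,NX}.
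\end{remark}

\end{document}
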